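\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
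\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\tw}[1]{{}^{\phi}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\coker}{coker}

\title[Fibred crystallographic T-duality]{Fibred crystallographic T-duality via Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove T-duality in Freed--Moore twisted equivariant K-theory for affine torus bundles of any rank with an action of a compact Lie group, and we compute the inverse transform. The Fourier--Mukai kernel may be a projectively flat bundle of higher rank. We determine exactly which twists have a T-dual and classify their T-duals. For all other twists, no non-zero kernel of finite rank exists.
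\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological T-duality exchanges the topology of a torus bundle with the $H$-flux that it carries, while preserving twisted K-theory. It was found for circle bundles by Bouwknegt--Evslin--Mathai \cite{BEM}, and developed for principal torus bundles by Bunke--Rumpf--Schick \cite{BRS} and for bundles with monodromy by Baraglia \cite{Bar1}.

Crystals give rise to an equivariant version, introduced by Gomi--Thiang \cite{GT}. Let $G$ be a twisted crystallographic group acting on $V=\bR^d$, with lattice $\Pi$ and finite point group $P$. Gomi--Kubota--Thiang \cite{GKT} proved that the Poincar\'e bundle induces an isomorphism
\begin{equation}\label{eq:GKT}
\tw{\K}_P^{*+d,\ft-\fv}(V/\Pi)\longrightarrow \tw{\K}_P^{*,\ft+\sigma}(\hat\Pi)
\end{equation}
of Freed--Moore K-groups \cite{FM}. Here $(\phi,\ft)$ is pulled back from the group $P$, the twist $\fv$ accounts for the orientation of $V$, and $\sigma$ records the extension $G$.

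The base in \eqref{eq:GKT} is a point, and a fibred version was proposed in \cite{GT}. Two results over a general base have appeared since. Dove--Schick \cite{DS} proved the isomorphism in complex K-theory, and found its inverse, for principal circle bundles with an action of a compact Lie group. They left the case of higher rank open. Baraglia \cite{Bar2} treated all ranks in KR-theory, that is, for $P=\bZ_2$ acting antilinearly, by decomposing a torus with involution into indecomposable factors. In all these Fourier--Mukai transforms the kernel is a line bundle. This forces the Dixmier--Douady class of the twist to lie in the second step $F^2$ of the Leray--Serre filtration.

In this paper we treat the general case. Let $P$ be a compact Lie group with a homomorphism $\phi\colon P\to\bZ_2$, and let $E\to B$ be an equivariant affine torus bundle over a finite $P$-CW complex, with lattice bundle $\Pi$. Let $\ft$ be any Freed--Moore twist on $E$, with grading $c$ and Dixmier--Douady class $h$. A T-dual of $(E,\ft)$ consists of another such pair $(\hat E,\hat\ft)$ and a fibrewise projectively flat twisted bundle $\cP$ on $E\times_B\hat E$ which satisfies one numerical condition. For line bundles this is the usual Poincar\'e condition. Theorems \ref{thm:iso} and \ref{thm:exist} say the following.
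\begin{enumerate}
\item For every T-dual, the Fourier--Mukai transform
\[
\T_\cP\colon \tw{\K}_P^{*+d,\ft-\fv}(E)\longrightarrow \tw{\K}_P^{*-\epsilon,\hat\ft}(\hat E)
\]
is an isomorphism, where $\epsilon\in\{0,1\}$ is the Clifford degree of $\cP$. Up to sign and Bott periodicity, its inverse is $\T_{\cP^*}$.
\item A T-dual exists if and only if some positive multiple of $h$ lies in $F^2$. There is no condition on $c$. If the criterion fails, then no choice of $(\hat E,\hat\ft)$ admits a non-zero kernel of finite rank.
\item When T-duals exist, their isomorphism classes form a torsor under $H^0_P(B;\tw{\Lambda}^2\Pi^*\otimes\bQ)$.
\end{enumerate}
For line bundles, (1) contains \eqref{eq:GKT} and the isomorphism theorems of \cite{DS,Bar2}, and it settles the case left open in \cite{DS}. Kernels of higher rank give new dualities even when $P$ is trivial, and every rank is needed (Example \ref{ex:ranks}). Outside the range of (2) one has to turn to noncommutative or nonassociative duals \cite{MR,BHM}, which are not studied here.

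In the language of condensed matter physics, the group in (3) consists of the uniform rational magnetic fields compatible with the symmetry, and the fibres of $\hat E$ are magnetic Brillouin tori \cite{Zak}. The action of a finite point group on such a torus has recently been analysed by Chen--Zhao \cite{CZ}.

The proof of \eqref{eq:GKT} in \cite{GKT} identifies the map with the descent of the Dirac element. We instead compute $\T_{\cP^*}\circ\T_\cP$ directly. Its kernel is the index of a family of Dirac operators on flat tori, and Fourier series show that this family is a Bott element along the diagonal. The idea goes back to Lusztig \cite{Lus} and to Mukai's inversion theorem \cite{Muk2}. The work consists in producing invariant flat structures with the right holonomy from topological data, after which nothing depends on the structure of $P$ or of its action. Our kernels are topological analogues of Mukai's semi-homogeneous bundles \cite{Muk1}, which occur in Orlov's description of derived equivalences of abelian varieties \cite{Orl}. To construct them, we replace the torus bundle by a gerbe banded by its lattice, as Daenzer does for principal bundles \cite{Dae}. We then deform the Mackey obstruction of \cite{MR} to one of finite order.

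Sections \ref{sec:groupoid} and \ref{sec:K} set up the twists and the K-theory. The two theorems are stated in Section \ref{sec:main} and proved in Sections \ref{sec:iso} and \ref{sec:exist}. Section \ref{sec:examples} contains applications.

\section{Twisted crystallographic groupoid}\label{sec:groupoid}

In this section we attach to an equivariant torus bundle a groupoid which plays the role of the crystallographic group, and we represent twists by its extensions.

\subsection{Affine torus bundles and twists}
Throughout, $P$ is a compact Lie group, $\phi\colon P\to\bZ_2$ is a continuous homomorphism, and $B$ is a finite $P$-CW complex. We assume that $B/P$ is connected, since components can be treated separately. For a complex vector space $H$, the symbol ${}^{\phi(p)}H$ means $H$ or $\overline H$ according as $\phi(p)=0$ or $1$. For an equivariant local system or real vector bundle, a left superscript $\phi$ multiplies the action by $(-1)^\phi$.

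Gradings are by $\bZ_2$, and tensor products, duals and module maps obey the Koszul sign rule. The rank, the determinant and $c_1$ of a graded bundle are those of the underlying ungraded bundle. Pull-backs along projections are omitted from the notation.

\begin{defn}
Let $\Pi$ be a $P$-equivariant local system of lattices of rank $d$ on $B$, and put $V=\Pi\otimes\bR$. An \emph{affine torus bundle} with lattice $\Pi$ is a $P$-equivariant locally trivial torsor $\pi\colon E\to B$ under $V/\Pi$. We write $x+v$ for the action of $V$ on $E$, and set $V^\dagger:=\tw{V}^*$.
\end{defn}

Let $\cX$ be a topological groupoid with a homomorphism to $P$. An \emph{extension} of $\cX$ is a graded hermitian line bundle $L$ on its space of arrows, with associative even unitaries $L_g\otimes{}^{\phi(g)}L_{g'}\to L_{gg'}$. An \emph{$L$-twisted bundle} is a graded hermitian bundle $\cQ$ of finite rank on the space of objects, with associative even unitaries $L_g\otimes{}^{\phi(g)}\cQ_x\to\cQ_y$ for the arrows $g\colon x\to y$.

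A \emph{twist} $\fs$ on a $P$-space $X$ is an extension of the pull-back of $P\ltimes X$ along a surjective local homeomorphism onto $X$. Sums and negatives of twists are given by tensor products and duals, on a common refinement. An isomorphism $\fs\to\fs'$ is an $(\fs'-\fs)$-twisted line bundle. Twists are classified by the parity of $L$ and the Dixmier--Douady class of the underlying ungraded extension,
\[
(c,h)\in H^1_P(X;\bZ_2)\times H^3_P(X;\tw{\bZ});
\]
see \cite{FHT,Gom2}. The class $h$ is additive up to the Bockstein of $c\cup c'$, which is killed by $2$. For a twisted bundle $\cQ$, the bundle $\End\cQ=\cQ\otimes\cQ^*$ is an untwisted bundle of graded C*-algebras with a $\phi$-linear action of $P$.

\begin{rmk}
A general class $\phi\in H^1_P(E;\bZ_2)$ is covered as well. Replace $P$ by $P\times\bZ_2$ and $E$ by its double cover, which is an affine torus bundle over $B$ or over a double cover of $B$.
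\end{rmk}

Let $H^3_P(E;\tw{\bZ})=F^0\supset F^1\supset F^2\supset F^3$ be the Leray--Serre filtration of $\pi$. The subgroup $F^1$ consists of the classes vanishing on the fibres. Since no differential of the spectral sequence hits $E_2^{1,2}$, there is a natural injection
\begin{equation}\label{eq:twolegs}
F^1/F^2\hookrightarrow H^1_P(B;\tw{\Lambda}^2\Pi^*).
\end{equation}

\subsection{The groupoid and its extensions}
Let $U\to B$ be the disjoint union of a finite open cover over which $E$ has a section $o\colon U\to E$. Let $\cB$ be the pull-back of $P\ltimes B$ to $U$.

\begin{defn}
The \emph{crystallographic groupoid} $\cG$ has objects $U$. Its arrows $u\to u'$ are the pairs $(p,v)$, where $p\colon u\to u'$ is an arrow of $\cB$ and $v\in V_{u'}$ satisfies $p\,o(u)=o(u')+v$. They are composed as the affine maps $w\mapsto pw+v$.
\end{defn}

The kernel of $\cG\to\cB$ is $\Pi$. If $U=B$ is a point and $P$ is finite, then $\cG$ is the group $G$ of the introduction. The action groupoid $\cG\ltimes V|_U$ is the pull-back of $P\ltimes E$ along $(u,w)\mapsto o(u)+w$. Hence an extension $L$ of $\cG$ defines a twist $q^*L$ on $E$, where $q\colon\cG\ltimes V|_U\to\cG$ is the projection. It also defines an alternating bicharacter $\theta_L$ on each $\Pi_u$, by
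\[
l\,l'=\theta_L(m,m')\,l'\,l\qquad(l\in L_m,\ l'\in L_{m'}).
\]

\begin{prp}\label{prp:normal}
The following hold.
\begin{enumerate}
\item Let $\fs$ be a twist on $E$ with class $(c,h)$, and assume that $Nh\in F^2$ with $N\geq1$. If the cover is fine enough, then $\fs\cong q^*L$ for an extension $L$ of $\cG$ with $\theta_L^N=1$.
\item Let $\omega$ be an invariant continuous section of $\tw{\Lambda}^2V^*$. There is a continuous $\tw{\bR}$-valued $2$-cocycle $\kappa$ on $\cG$ with $\kappa(m,m')-\kappa(m',m)=\omega(m,m')$ on $\Pi$. Moreover $q^*\kappa$ is the coboundary of a continuous cochain.
\end{enumerate}
\end{prp}

\begin{proof}
We use Appendix \ref{sec:app} and the exact sequence
\[
H^2(\cG;\cR)\xrightarrow{\exp}H^2(\cG;\cT)\xrightarrow{\partial}H^3_P(E;\tw{\bZ})\longrightarrow H^3(\cG;\cR).
\]
By Lemma \ref{lem:coh} (3), $Nh=\partial\tau'$ for a class $\tau'$ which vanishes on each $\Pi_u$. The outer terms of the sequence are real vector spaces. Hence $h=\partial\tau$ for some $\tau$, and $N\tau-\tau'=\exp(N\nu)$ for some $\nu$. Replacing $\tau$ by $\tau-\exp\nu$, we get $N\tau=\tau'$. After refining the cover, represent $\tau$ by an ungraded extension of $\cG$, and grade it by a homomorphism $\cG\to\bZ_2$ representing $c$. The commutator of this extension is the restriction of $\tau$ to $H^2(\Pi_u;\bT)=\Hom(\Lambda^2\Pi_u,\bT)$. This proves (1).

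The cocycle in (2) exists by Lemma \ref{lem:coh} (2). Its pull-back is a coboundary because $\cR$ is acyclic on $P\ltimes E$, and hence on $\cG\ltimes V|_U$.
\end{proof}

\section{Freed--Moore K-theory of torus bundles}\label{sec:K}

This section records the standard facts from K-theory that enter the proof. The foundations are in \cite{FM,Gom2,Kub} and \cite[Section 3]{GKT}.

\subsection{Notations and conventions}
Let $M$ be a locally compact $P$-space over $B$ with a twist $\fs$, and let $W$ be a real $P$-vector bundle on $B$. We write
\[
\K^{*,\fs}(M;W):=\tw{\K}_P^{*,\fs}(M\times_BW)
\]
for the compactly supported Freed--Moore K-group. Its elements are represented by invariant families of odd self-adjoint Fredholm operators which commute, in the graded sense, with a Clifford algebra.

Put $\Cl_0=\bC$, and let $\Cl_{\pm1}$ be the complex algebra generated by an odd unitary $e$ with $e^2=\pm1$. A \emph{twisted $\Cl_\epsilon$-bundle} is a twisted bundle $\cQ$ with an action of $\Cl_\epsilon$ for which $e$ is a $P$-invariant section of $\End\cQ$. Over a compact space it defines a class $[\cQ]$ of degree $-\epsilon$. Its dual is a twisted $\Cl_{-\epsilon}$-bundle, and the product of such classes is given by the tensor product.

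\subsection{Thom isomorphism and push-forward}
Let $E$ be an affine torus bundle, and choose an invariant metric on $V$. There are a twist $\fw$ on $B$ and a $\fw$-twisted spinor bundle $S$, with a Clifford action specifying a degree, and an equivariant linear map $\fc\colon V^\dagger\to\End S$. The operators $\fc(\xi)$ are odd and self-adjoint, with $\fc(\xi)^2=|\xi|^2$. The family $\fc$ defines the Thom class $\lambda_E$. Multiplication by $\lambda_E$ is an isomorphism from the K-theory of $M$ to that of $M\times_BV^\dagger$, shifting the twist by $\fw$ \cite{Gom2}.

The \emph{push-forward}
\[
\ind_E\colon\K^{*,\fs}(M\times_BE;V^\dagger)\to\K^{*,\fs}(M)
\]
sends $a\cdot\lambda_E$ to the Kasparov product over $B$ of $a$ with the class of the fibrewise Dirac operator
\[
D=\frac1{2\pi i}\sum_j\fc(v^j)\,\partial_{v_j}.
\]
Here $(v_j)$ and $(v^j)$ are dual bases. This is the families index map on the vertical cotangent bundle. By the index theorem it is the usual topological push-forward. Its domain is identified by the Thom isomorphism with the group whose degree and twist are written $(*+d,\fs-\fv)$ in \eqref{eq:GKT}. We use the following properties.

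\begin{enumerate}
\item[(I1)] Let $M$ and $M'$ lie over a compact $P$-space $M_0$ over $B$. Then $\ind_E$ commutes with the product over $M_0$ by a twisted K-class of $M'$.
\item[(I2)] The push-forwards along two affine torus bundles commute.
\item[(I3)] Let $j\colon M\times_BV\to M\times_BE$ be the standard tubular neighbourhood of the graph of an equivariant map $M\to E$ over $B$, and let $j_*$ be extension by zero. Then $\ind_E\circ j_*$ is the Bott periodicity isomorphism
\[
\ind_V\colon\K^{*,\fs}(M;V\oplus V^\dagger)\to\K^{*,\fs}(M).
\]
\item[(I4)] Let $M$ be compact. Let $\cQ$ be a twisted bundle on $M\times_BE$, possibly with a Clifford action, whose twist comes from $M$. Suppose that it has a compatible invariant unitary connection along $E$. Then $\ind_E([\cQ]\cdot\lambda_E)$ is the class of the family $D_\cQ$ of Dirac operators coupled to $\cQ$.
\end{enumerate}
These are the familiar properties of the families index \cite{AS}. In Kasparov theory the twist $\fs$ enters only as a coefficient algebra. There (I1) and (I2) are the associativity and commutativity of the product \cite{Kas2}, (I3) is excision together with Bott periodicity \cite[\S5]{Kas1}, and (I4) is the connection criterion of \cite{CS}. The translation into Freed--Moore K-theory is given in \cite{Kub} and \cite[Section 5 and Appendix B]{GKT}.

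\section{Fibred crystallographic T-duality}\label{sec:main}

In this section we define kernels and their transforms, and state the main results. Let $E$ and $\hat E$ be affine torus bundles over $B$. From now on $\hat\Pi$ denotes the lattice of $\hat E$, and $\hat V=\hat\Pi\otimes\bR$. Let $\ft$ and $\hat\ft$ be twists on $E$ and $\hat E$, with classes $(c,h)$ and $(\hat c,\hat h)$. Let $\cP$ be a $(\hat\ft-\ft)$-twisted bundle of rank $r>0$ on $E\times_B\hat E$.

\begin{lem}\label{lem:nec}
We have $2rh\in F^2$. If $r=1$, or if $c$ and $\hat c$ vanish, then $rh\in F^2$. The same holds for $\hat h$.
\end{lem}

\begin{proof}
The line bundle $\det\cP$ trivializes $r$ times the ungraded extension underlying $\hat\ft-\ft$. Thus $Nh=N\hat h$ on $E\times_B\hat E$ with $N=2r$. If the gradings vanish, or if $\cP$ is itself an isomorphism $\ft\to\hat\ft$, this holds with $N=r$.

Restriction to the slices $E_b\times\{z\}$ and $\{x\}\times\hat E_b$ shows that $Nh$ and $N\hat h$ lie in $F^1$. Apply \eqref{eq:twolegs} to $E\times_B\hat E$. The images of the two classes lie in the direct summands given by $\Lambda^2\Pi^*$ and $\Lambda^2\hat\Pi^*$ respectively. They are equal, so both vanish.
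\end{proof}

In particular $h$ and $\hat h$ vanish on the fibres, whose cohomology is torsion-free. So $\ft$ and $\hat\ft$ can be trivialized on finite covers of $E_b$ and $\hat E_b$, and $\cP$ becomes an ordinary bundle on the product of the covers. The K\"unneth component of $c_1(\cP)/r$ in $H^1(E_b;\bQ)\otimes H^1(\hat E_b;\bQ)$ does not depend on these choices. We call it the \emph{mixed slope} $\beta=\beta_\cP$, and view it as a rational bilinear form on $\Pi\times\hat\Pi$.

Our sign convention is that $-r\beta(m,\hat m)$ is the winding number of the holonomy of $\det\cP$ around the loop $\hat m$, as the base point runs around the loop $m$. The form $\beta$ is locally constant in $b$. Since complex conjugation reverses $c_1$, it defines an equivariant bundle map $\beta\colon V\to\hat V^\dagger$. The mixed slope is additive under tensor products and changes sign under duals.

\begin{defn}
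A \emph{projectively flat structure} on a twisted $\Cl_\epsilon$-bundle $\cP$ is a continuous $P$-equivariant action of $V\oplus\hat V$ on $\End\cP$ by graded $*$-isomorphisms, which covers the translations and fixes $\Cl_\epsilon$.
\end{defn}

Duals and tensor products inherit such structures. A line bundle has exactly one.

\begin{defn}\label{def:kernel}
Assume that $E$ and $\hat E$ have the same rank, and let $\epsilon\in\{0,\pm1\}$. A \emph{kernel} of degree $\epsilon$ from $(E,\ft)$ to $(\hat E,\hat\ft)$ is a projectively flat $(\hat\ft-\ft)$-twisted $\Cl_\epsilon$-bundle $\cP$ whose rank and mixed slope satisfy
\begin{equation}\label{eq:num}
r^2\,|\det\beta|=2^{|\epsilon|}.
\end{equation}
The determinant is taken in bases of $\Pi$ and $\hat\Pi$. For a real $P$-vector bundle $W$ on $B$, the \emph{T-duality map} is
\[
\T_\cP\colon\K^{*,\ft}(E;V^\dagger\oplus W)\to\K^{*-\epsilon,\hat\ft}(\hat E;W),\qquad \T_\cP(a)=\ind_E([\cP]\cdot a).
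\]
\end{defn}

The dual $\cP^*$ is a kernel of degree $-\epsilon$ from $(\hat E,\hat\ft)$ to $(E,\ft)$. A kernel of rank one is an isomorphism $\ft\to\hat\ft$ over $E\times_B\hat E$ with unimodular $\beta$. The T-duality triples of \cite{BRS,Bar1,Bar2,DS} and the Poincar\'e bundle in \eqref{eq:GKT} are of this form.

\begin{thm}\label{thm:iso}
For every kernel $\cP$ and every $W$, the map $\T_\cP$ is an isomorphism. Moreover,
\begin{equation}\label{eq:inv}
\T_{\cP^*}\circ\T_\cP=\pm\ind_V\circ\,\beta^*
\end{equation}
as maps $\K^{*,\ft}(E;\hat V^\dagger\oplus V^\dagger\oplus W)\to\K^{*,\ft}(E;W)$.
\end{thm}

\begin{rmk}
The condition \eqref{eq:num} is forced already in the simplest situation. Let $B$ be a point, and let the group, the twists and the gradings be trivial. Then $\mathrm{ch}(\cP)=r\exp(c_1(\cP)/r)$, so the transform has determinant $\pm(r^2\det\beta)^{2^{d-1}}$ on $\K^*(E)\cong\bZ^{2^d}$.
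\end{rmk}

A \emph{T-dual} of $(E,\ft)$ is a triple $(\hat E,\hat\ft,\cP)$ in which $\cP$ is a kernel of degree $0$ or $1$. Two T-duals $(\hat E,\hat\ft,\cP)$ and $(\hat E',\hat\ft',\cP')$ are \emph{isomorphic} if there are an equivariant affine isomorphism $f\colon\hat E\to\hat E'$ over $B$ and an isomorphism $\cN\colon\hat\ft\to f^*\hat\ft'$ such that $\cN\otimes\cP\cong f^*\cP'$ as twisted $\Cl_\epsilon$-bundles.

For any two T-duals, $\cP^*\otimes\cP'$ is untwisted on each slice $E_b\times\{(z,z')\}$. Their \emph{relative flux} is
\[
\omega(\cP,\cP')_b:=\frac{c_1(\cP^*\otimes\cP')}{rr'}\in H^2(E_b;\bQ).
\]
It is an element of $\Omega_\bQ$, where we put $\Omega_R:=H^0_P(B;\tw{\Lambda}^2\Pi^*\otimes R)$. On a finite cover of $E_b$ which trivializes $\ft$, it equals $c_1(\cP')/r'-c_1(\cP)/r$. Hence it vanishes for isomorphic T-duals, and $\omega(\cP,\cP')+\omega(\cP',\cP'')=\omega(\cP,\cP'')$.

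\begin{thm}\label{thm:exist}
Let $\ft$ be any twist on $E$, with class $(c,h)$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $(E,\ft)$ has a T-dual;
\item for some affine torus bundle $\hat E$, of any rank, and some twist $\hat\ft$ on it, there is a non-zero $(\hat\ft-\ft)$-twisted bundle on $E\times_B\hat E$;
\item $Nh\in F^2$ for some integer $N\geq1$.
\end{enumerate}
\item If these conditions hold, the relative flux makes the set of isomorphism classes of T-duals a torsor under $\Omega_\bQ$.
\item There is a T-dual with a kernel of rank one if and only if $h\in F^2$ and $c$ vanishes on the fibres. The T-duals with this property then form one orbit of $\Omega_\bZ$.
\end{enumerate}
\end{thm}

For trivial $P$, the existence criterion in (3) is known from \cite{BRS,Bar1}, where the non-uniqueness of T-duals is also studied.

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

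We first construct flat structures on products of kernels. We then compute the spectrum of the associated Dirac operators and deduce the inversion formula.

\subsection{Flat structures along a fibre}\label{sec:flat}
Let $X$ and $Y$ be affine torus bundles over $B$, with lattices $\Pi_X\subset V_X$ and $\Pi_Y\subset V_Y$. Let $\cQ$ be a projectively flat twisted bundle of rank $n>0$ on $X\times_BY$. Assume that its twist comes from $X$, and that $c_1(\cQ)=0$ on every slice $\{x\}\times Y_b$.

A \emph{flat structure} on $\cQ$ is a continuous action $\rho$ of $V_Y$ by even unitaries, which covers the translations and induces the given action on $\End\cQ$. This makes sense because the twist comes from $X$. A flat structure commutes with any Clifford generators fixed by the action on $\End\cQ$. For $\xi\in V_{Y,b}^\dagger$, let $\cQ_x(\xi)$ be the space of sections $s$ over $\{x\}\times Y_b$ such that
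\[
s(y+w)=e^{2\pi i\xi(w)}\rho_ws(y)\qquad(w\in V_{Y,b}),
\]
and put $\mu_x(\xi)=\dim\cQ_x(\xi)$. Evaluation at a point identifies $\cQ_x(\xi)$ with the joint eigenspace on which the holonomies $\rho_m$, $m\in\Pi_Y$, act by $e^{-2\pi i\xi(m)}$. Hence $\mu_x$ is $\Pi_Y^*$-periodic, and Fourier series give
\begin{equation}\label{eq:fourier}
L^2(Y_b;\cQ)=\bigoplus_\xi\cQ_x(\xi),\qquad\sum_{\xi\bmod\Pi_Y^*}\mu_x(\xi)=n.
\end{equation}
Define a character $\eta_x$ of $\Pi_Y$ by $\eta_x(m)=\det\rho_m$. We call $\rho$ \emph{affine} if
\[
\eta_{x+v}=e^{-2\pi in\beta_\cQ(v)}\,\eta_x\qquad(v\in V_X).
\]

\begin{lem}\label{lem:flat}
The bundle $\cQ$ has a $P$-invariant affine flat structure.
\end{lem}

\begin{proof}
The homomorphism $\mathrm U(n)\to\mathrm{PU}(n)\times\mathrm U(1)$ given by the projection and the determinant is a covering, and the fibres of $V_Y$ are simply connected. So a unitary action of $V_Y$ on $\det\cQ$, together with the given action on $\End\cQ$, lifts uniquely to an action on $\cQ$. The lift is by homogeneous unitaries, which are even by continuity. Since $c_1(\cQ)$ vanishes on the slices, $\det\cQ$ is trivial over $O\times_BY$ for all small open sets $O\subset X$. Thus flat structures exist locally over $X$.

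Two flat structures differ by a factor $e^{2\pi ia(x;w,y)}$, for a unique continuous real function $a$ vanishing at $w=0$. The functions which occur are exactly those satisfying
\begin{equation}\label{eq:cocycle}
a(x;w+w',y)=a(x;w,y)+a(x;w',y+w).
\end{equation}
This condition is linear, so convex combinations and averages of flat structures are defined. A partition of unity on $X$, followed by the Haar average over $P$, gives an invariant flat structure $\rho$.

There is a unique continuous map $\ell\colon X\times_BV_X\to V_Y^\dagger$ with $\ell(x,0)=0$ and $\eta_{x+v}=e^{-2\pi in\ell(x,v)}\eta_x$. By uniqueness it is equivariant, and
\[
\ell(x,v+v')=\ell(x,v)+\ell(x+v,v').
\]
For $m\in\Pi_X$, the value $\ell(x,m)$ lies in the discrete group $n^{-1}\Pi_Y^*$. It is therefore constant along the fibres of $X$ and additive in $m$, and the definition of the mixed slope gives $\ell(x,m)=\beta_\cQ(m)$. So $\ell(x,v)-\beta_\cQ(v)$ is $\Pi_X$-periodic in $v$. Let $\bar\ell(x)$ be its mean value. Averaging over $v'$ gives
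\[
\bar\ell(x)=\ell(x,v)-\beta_\cQ(v)+\bar\ell(x+v).
\]
It follows that the invariant flat structure $e^{-2\pi i\bar\ell(x)(w)}\rho_w$ is affine.
\end{proof}

\begin{lem}\label{lem:count}
For an affine flat structure, the following hold.
\begin{enumerate}
\item $\mu_{x+v}(\xi+\beta_\cQ(v))=\mu_x(\xi)$.
\item If $\Lambda\subset\beta_\cQ(\Pi_{X,b})$ is a lattice of full rank in $V_{Y,b}^\dagger$, then $\mu_x$ is $\Lambda$-periodic and
\[
\sum_{\xi\bmod\Lambda}\mu_x(\xi)=n\covol(\Lambda),
\]
where $\Pi_{Y,b}^*$ has covolume one.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x$ and $y$, and trivialize the pull-back of the twist along $v\mapsto x+v$. The action of $V_{X,b}$ on $\End\cQ$ is implemented by a continuous family of unitaries $u_v\colon\cQ_{(x,y)}\to\cQ_{(x+v,y)}$ with $u_0=1$. The actions of $V_X$ and $V_Y$ on $\End\cQ$ commute. Hence, for $m\in\Pi_Y$,
\[
u_v^{-1}\rho_mu_v=\zeta(v)\,e^{-2\pi i\beta_\cQ(v,m)}\rho_m
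\]
with a scalar $\zeta(v)$. Since $\rho$ is affine, taking determinants gives $\zeta^n=1$. By continuity $\zeta=1$, which proves (1).

Taking $v\in\Pi_X$ in (1) gives the periodicity. As $\beta_\cQ$ is rational, $\Lambda\cap\Pi_Y^*$ has finite index in both lattices. Summing $\mu_x$ modulo this intersection and using \eqref{eq:fourier} proves (2).
\end{proof}

\subsection{The composite kernel}
Let $\cP$ be a kernel. Take $X=E\times_BE$ and $Y=\hat E$, and put
\[
\cQ_{(y,x,z)}=\cP^*_{(y,z)}\otimes\cP_{(x,z)}.
\]
This bundle has rank $r^2$, and its twist $\ft_y-\ft_x$ comes from $X$. A subscript indicates the factor from which an object is pulled back. The mixed slope is $\beta_\cQ(v,v')=\beta(v'-v)$. Over the diagonal $y=x$ we have $\cQ=\End\cP$, and the given action of $\hat V$ is an invariant flat structure $\rho^0$ there. Since the fibres of $X$ are connected, $c_1(\cQ)$ vanishes on all slices. So Subsection \ref{sec:flat} applies.

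\begin{prp}\label{prp:spectrum}
There is an invariant flat structure on $\cQ$ which extends $\rho^0$ and satisfies
\[
\mu_{(y,x)}(\beta(v))=
\begin{cases}
2^{|\epsilon|}&\text{if }x=y+v,\\
0&\text{otherwise.}
\end{cases}
\]
In particular, the $\hat V$-invariant sections of $\End\cP$ over $\{y\}\times\hat E_b$ are exactly the elements of $\Cl_\epsilon$.
\end{prp}

\begin{proof}
Let $\rho$ be given by Lemma \ref{lem:flat}. Over the diagonal, $\rho^0=e^{2\pi ia}\rho$ for an invariant solution $a(y;w,z)$ of \eqref{eq:cocycle}. Pull $a$ back along $(y,x)\mapsto y$, and replace $\rho$ by $e^{2\pi ia}\rho$. This multiplies $\eta_{(y,x)}$ by $\eta^0_y/\eta_{(y,y)}$, where $\eta^0$ belongs to $\rho^0$. The numerator is constant along $E_b$, because $\rho^0$ commutes with the action of $V$ on $\End\cP$. So is the denominator, because $\beta_\cQ(v,v)=0$. Hence the new flat structure is still affine.

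Lemma \ref{lem:count} (2) and \eqref{eq:num} now give
\[
\sum_{\xi\bmod\beta(\Pi)}\mu_{(y,y)}(\xi)=r^2|\det\beta|=2^{|\epsilon|}.
\]
On the other hand, $\cQ_{(y,y)}(0)$ contains $\Cl_\epsilon$, which has dimension $2^{|\epsilon|}$. Therefore $\mu_{(y,y)}$ is $2^{|\epsilon|}$ times the indicator function of $\beta(\Pi)$. The values at the other points follow from Lemma \ref{lem:count} (1).
\end{proof}

\subsection{Localization at the diagonal}
Give $\hat V^\dagger$ the metric for which $\beta$ is an isometry. Choose $\delta>0$ such that $|m|>4\delta$ for every non-zero $m\in\Pi$. Let $\Delta_\delta\subset X$ be the set of pairs $(y,y+v)$ with $|v|\leq\delta$. Identify its interior with $E\times_BV$ by radial rescaling, and let $j$ be the resulting open embedding. Write $\lambda=\lambda_{\hat E}$.

\begin{lem}\label{lem:local}
We have
\[
\ind_{\hat E}([\cQ]\cdot\lambda)=j_*([\cN]\cdot\beta^*\lambda),
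\]
where $\cN$ is a $(\ft_y-\ft_x)$-twisted bundle of $\Cl_{-\epsilon}\otimes\Cl_\epsilon$-modules on $\Delta_\delta$ whose class restricts to $\pm1$ on the diagonal.
\end{lem}

\begin{proof}
By (I4), the left side is the class of $D_\cQ$, formed with the flat structure of Proposition \ref{prp:spectrum}. In the decomposition \eqref{eq:fourier}, this operator acts on $\cQ_{(y,x)}(\xi)\otimes S$ by $1\otimes\fc(\xi)$. The frequencies $\xi$ which occur are the $\beta(v)$ with $x=y+v$. So $D_\cQ$ is invertible off the diagonal, and its class is the extension by zero of its restriction to the interior of $\Delta_\delta$.

At a point $(y,y+v)$ of $\Delta_\delta$, the frequency $\beta(v)$ has length at most $\delta$, and all the others have length greater than $3\delta$. Hence the spaces
\[
\cN_{(y,y+v)}=\cQ_{(y,y+v)}(\beta(v))
\]
form a twisted bundle. The family $D_\cQ$ is the direct sum of $1\otimes\fc(\beta(v))$ on $\cN\otimes S$ and an invertible family. This proves the formula.

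On the diagonal, $\cN$ is the constant bundle $\Cl_\epsilon$, on which $P$ acts by complex conjugation through $\phi$. For $\epsilon=0$ this is the trivial line. Otherwise it is an irreducible Real graded module over $\Cl_{-\epsilon}\otimes\Cl_\epsilon$, which represents $\pm1$ under $(1,1)$-periodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $a\in\K^{*,\ft}(E;\hat V^\dagger\oplus V^\dagger\oplus W)$. By the Thom isomorphism, $a=\lambda\cdot a'$ for a twisted class $a'$ on $E\times_B(V^\dagger\oplus W)$. Below, $\ind_E$ is taken in the variable $x$, and the equalities hold up to sign. By (I1), (I2) and Lemma \ref{lem:local},
\begin{align*}
\T_{\cP^*}\T_\cP(a)
&=\ind_{\hat E}\ind_E([\cQ]\cdot\lambda\cdot a'_x)\\
&=\ind_E\big(\ind_{\hat E}([\cQ]\cdot\lambda)\cdot a'_x\big)\\
&=\ind_Ej_*\big(\beta^*\lambda\cdot[\cN]\cdot a'_x\big).
\end{align*}
The twist of $[\cN]\cdot a'_x$ is pulled back along the disc bundle $\Delta_\delta\to E$, $(y,x)\mapsto y$. By homotopy invariance, this class is the pull-back of its restriction to the diagonal. It is thus $\pm a'_y$, and (I3) gives \eqref{eq:inv}.

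The right side of \eqref{eq:inv} is an isomorphism. So $\T_\cP$ is injective when $W$ is replaced by $W\oplus\hat V\oplus\hat V^\dagger$. By (I1), $\T_\cP$ commutes with multiplication by the Bott class of $\hat V\oplus\hat V^\dagger$. Hence it is injective for $W$ itself. Finally, \eqref{eq:inv} applied to the kernel $\cP^*$ shows that $\T_\cP$ is surjective.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

We construct $\hat E$ as the space of irreducible graded modules over the twisted group algebras of the lattices, and $\cP$ as the universal module. We then show that a T-dual is determined by its relative flux.

\subsection{Construction of a T-dual}\label{sec:construct}
Let $L$ be an extension of $\cG$ with $\theta_L^N=1$, and fix an isomorphism $q^*L\cong-\ft$. Write $c(g)$ for the parity of $L_g$.

\subsubsection{The dual torus bundle}
Let $Z_u\subset\Pi_u$ be the radical of the antisymmetric bicharacter
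\[
\vartheta(m,m')=(-1)^{c(m)c(m')}\theta_L(m,m').
\]
Since $\vartheta^{2N}=1$, the bicharacter is locally constant in $u$. Conjugation by $\cG$ preserves it up to complex conjugation. So $Z$ is an equivariant local system of finite index in $\Pi$. The identity $\vartheta(m,m)=(-1)^{c(m)}$ shows that $c$ vanishes on $Z$. Hence
\[
C_u=\bigoplus_{m\in Z_u}L_m
\]
is an even central subalgebra of the graded $*$-algebra $A_u=\bigoplus_{m\in\Pi_u}L_m$.

Let $\hat E_u$ be the set of $*$-characters of $C_u$. For $k\in V_u^*$, define $\chi+k$ by
\[
(\chi+k)(l)=e^{-2\pi ik(m)}\chi(l)\qquad(l\in L_m).
\]
This makes $\hat E_u$ a torsor under $V_u^*/Z_u^*$. An arrow $g\colon u\to u'$ of $\cG$ gives a $\phi$-linear isomorphism
\[
\mathrm{Ad}_g\colon A_u\to A_{u'},\qquad a\mapsto(-1)^{|a|c(g)}\,l\,a\,l^{-1},
\]
where $l\in L_g$ is a unit vector. The subgroup $\Pi$ acts trivially on $C$, so $\cB$ acts on $\bigsqcup_u\hat E_u$. By descent we obtain an affine torus bundle $\hat E\to B$ with
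\[
\hat V=V^\dagger,\qquad\hat\Pi=\tw{Z}^*.
\]

\subsubsection{The irreducible modules}
For $\chi\in\hat E_u$, let $A_\chi$ be the quotient of $A_u$ by the relations $l=\chi(l)$, $l\in C_u$. It is a graded C*-algebra with one basis element for each coset in $\Pi_u/Z_u$. Under $\mathrm{Ad}$, the lattice $\Pi_u$ acts on these basis elements by pairwise distinct characters. So the graded centre of $A_\chi$ is $\bC$.

A finite-dimensional graded C*-algebra with this property is either the endomorphism algebra of a graded vector space, or the tensor product of such an algebra with $\Cl_1$. Put $\epsilon=0$ or $1$ accordingly. Then
\begin{equation}\label{eq:rank}
A_\chi\otimes\Cl_\epsilon\cong\End H_\chi,\qquad r^2=2^\epsilon\,[\Pi:Z],
\end{equation}
for a graded Hilbert space $H_\chi$ of dimension $r$. The index $[\Pi:Z]$ is constant, and hence so are $\epsilon$ and $r$.

Locally, these modules can be chosen continuously. Indeed, local unit sections of $L$ over a basis of $\Pi$ identify the nearby algebras $A_u$ with one another. We then obtain $H_{\chi+k}$ from $H_\chi$ by multiplying the action of $L_m$ by $e^{-2\pi ik(m)}$. Let $\hat U$ be the disjoint union of an open cover of $\hat E|_U$ over which such a bundle of modules $H$ has been chosen.

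\subsubsection{The dual twist and the kernel}
Consider the pull-back of $P\ltimes\hat E$ to $\hat U$, and an arrow $\gamma\colon\chi\to\chi'$ of it, lying over an arrow $u\to u'$ of $\cB$. Put
\[
\gamma_*H_\chi=\Big(\bigoplus_gL_g\Big)\otimes_{{}^{\phi(\gamma)}A_u}{}^{\phi(\gamma)}H_\chi,
\]
where $g$ runs over the lifts of $u\to u'$ to $\cG$. For each lift, this space is canonically $L_g\otimes{}^{\phi(\gamma)}H_\chi$. It is an irreducible graded module over $A_{\chi'}\otimes\Cl_\epsilon$. The multiplication of $L$ gives associative isomorphisms $\gamma_*\gamma'_*\cong(\gamma\gamma')_*$.

By \eqref{eq:rank} and Schur's lemma, the space of module maps of either parity,
\[
\hat L_\gamma=\Hom_{A_{\chi'}\otimes\Cl_\epsilon}(\gamma_*H_\chi,H_{\chi'}),
\]
is a graded line spanned by a unitary. These lines are the kernels of a continuous family of linear maps of constant rank, so they form a hermitian line bundle. The product $f\otimes f'\mapsto f\circ\gamma_*f'$ makes $\hat L$ an extension. Let $\hat\ft$ be the twist that it defines.

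On $V|_U\times_U\hat U$, which covers $E\times_B\hat E$, put $\cP_{(w,\chi)}=H_\chi$. Let the arrow $(g,\gamma)$ act by the evaluation map
\[
\hat L_\gamma\otimes L_g\otimes{}^{\phi(\gamma)}H_\chi=\hat L_\gamma\otimes\gamma_*H_\chi\longrightarrow H_{\chi'}.
\]
This action is associative. Indeed, the sign $(-1)^{|l||f'|}$ in the product of $f\otimes l$ and $f'\otimes l'$ cancels the sign in $(\gamma_*f')(l\otimes s)=(-1)^{|l||f'|}\,l\otimes f'(s)$. Thus $\cP$ is a $(\hat\ft-\ft)$-twisted $\Cl_\epsilon$-bundle.

\begin{prp}\label{prp:construct}
The triple $(\hat E,\hat\ft,\cP)$ is a T-dual of $(E,\ft)$. Its kernel has rank one if $\theta_L=1$ and $c$ vanishes on $\Pi$.
\end{prp}

\begin{proof}
The fibre of $\End\cP$ at $(w,\chi)$ is $A_\chi\otimes\Cl_\epsilon$, and $(g,\gamma)$ acts on it by $\mathrm{Ad}_g$, fixing the Clifford generator. Let $v\in V$ act by translating $w$. Let $k\in\hat V$ act by the isomorphism $A_\chi\to A_{\chi+k}$ which multiplies $L_m$ by $e^{2\pi ik(m)}$. These actions commute with each other and are $\cG$-equivariant. So they descend to a projectively flat structure.

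On the finite cover $V_u/Z_u$ of the fibre, trivialize $\ft$ by means of a character $\chi_0$. The holonomy of $\cP$ around $m\in Z_u$ at the point $\chi_0+k$ is then the scalar $e^{\pm2\pi ik(m)}$. So $\beta$ is, up to sign, the canonical pairing $\Pi\times Z^*\to\bQ$. Hence $|\det\beta|=[\Pi:Z]^{-1}$, and \eqref{eq:num} follows from \eqref{eq:rank}. Under the hypothesis of the last assertion we have $Z=\Pi$.
\end{proof}

\begin{lem}\label{lem:realize}
For every $\omega\in\Omega_\bQ$ there is a T-dual with kernel $\cP'$ such that $\omega(\cP,\cP')=\omega$. If $\theta_L=1$, $c$ vanishes on $\Pi$ and $\omega\in\Omega_\bZ$, then $\cP'$ can be taken of rank one.
\end{lem}

\begin{proof}
Take $\kappa$ as in Proposition \ref{prp:normal} (2), and let $a$ be a cochain with coboundary $q^*\kappa$. Let $L'$ be $L$ with its product multiplied by $e^{2\pi i\kappa}$. Then $e^{2\pi ia}$ gives an isomorphism $q^*L'\cong q^*L$, and $\theta_{L'}=e^{2\pi i\omega}\theta_L$ has finite order. Let $\cP'$ be the kernel constructed from $L'$.

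The lattice $\Lambda=Z_u\cap Z'_u$ acts by scalars on the modules $H$ and $H'$. On $V_u/\Lambda$, the bundle $\cP^*\otimes\cP'$ is therefore a sum of $rr'$ copies of a line bundle with factor of automorphy $\zeta(m)e^{\pm2\pi ia(m,w)}$, where $\zeta(m)$ is independent of $w$. Its Chern class is the antisymmetrization of the coboundary of a logarithm of this factor. The term $\zeta$ contributes a symmetric cocycle, so the class is $\pm\omega$, with a universal sign. Replacing $\omega$ by $-\omega$ if necessary proves the first assertion. The second follows from Proposition \ref{prp:construct}, because $\theta_{L'}=\theta_L$ for integral $\omega$.
\end{proof}

\subsection{Uniqueness}

\begin{prp}\label{prp:unique}
Two T-duals with $\omega(\cP,\cP')=0$ are isomorphic.
\end{prp}

\begin{proof}
Take $X=\hat E\times_B\hat E'$, $Y=E$ and $\cQ=\cP^*\otimes\cP'$. The twist $\hat\ft'-\hat\ft$ of $\cQ$ comes from $X$, and $c_1(\cQ)$ vanishes on the slices by assumption. Choose an invariant affine flat structure by Lemma \ref{lem:flat}. We have
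\[
\beta_\cQ(w,w')=\pm\big((\beta')^{t}w'-\beta^{t}w\big),
\]
and both transposes are invertible. Apply Lemma \ref{lem:count} to the lattices $(\beta')^t(\hat\Pi')$ and $\beta^t(\hat\Pi)$. For fixed $z$ and fixed $z'$ respectively, it gives
\[
\sum_{z'\in\hat E'_b}\mu_{(z,z')}(0)=rr'|\det\beta'|=2^{\epsilon'}\frac r{r'},\qquad
\sum_{z\in\hat E_b}\mu_{(z,z')}(0)=2^{\epsilon}\frac{r'}r .
\]
These are positive integers with product $2^{\epsilon+\epsilon'}$. If $\epsilon+\epsilon'>0$, then each space $\cQ_{(z,z')}(0)$ carries an odd invertible operator, so every summand is even. It follows that $\epsilon=\epsilon'$ and $r=r'$, and that each sum has exactly one non-zero term, equal to $2^\epsilon$.

Thus the set where $\mu_{(z,z')}(0)\neq0$ is the graph of a bijection $f\colon\hat E\to\hat E'$ over $B$. This set is closed and $P$-invariant, so $f$ is an equivariant homeomorphism. It is affine by Lemma \ref{lem:count} (1).

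The spaces $\cQ_{(z,f(z))}(0)$ have constant dimension, so they form an $(f^*\hat\ft'-\hat\ft)$-twisted bundle on $\hat E$. Their elements are bundle maps $\cP_{(\cdot,z)}\to\cP'_{(\cdot,f(z))}$ over $E_b$. Let $\cN$ be the subbundle of $\Cl_\epsilon$-linear maps. It has rank one. This is clear for $\epsilon=0$. For $\epsilon=1$ it is the $+1$-eigenbundle of the even involution $s\mapsto(-1)^{|s|}e'se$, and multiplication by $e'$ exchanges the two eigenbundles.

For $s\in\cN_z$, the section $s^*s$ of $\End\cP$ over $E_b\times\{z\}$ is even and $V$-invariant. By Proposition \ref{prp:spectrum}, applied to $\cP^*$, it is a constant scalar. Hence evaluation is a unitary isomorphism $\cN\otimes\cP\to f^*\cP'$ of twisted $\Cl_\epsilon$-bundles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
In (1), it is clear that (a) implies (b), and (b) implies (c) by Lemma \ref{lem:nec}. The Dixmier--Douady class of $-\ft$ is $-h$ up to $2$-torsion. If (c) holds, we can therefore apply Proposition \ref{prp:normal} (1) to $-\ft$, and (a) follows from Proposition \ref{prp:construct}. Part (2) is the combination of Lemma \ref{lem:realize} and Proposition \ref{prp:unique}.

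For (3), suppose first that a kernel of rank one exists. Then $h\in F^2$ by Lemma \ref{lem:nec}. Also $c=\hat c$ on $E\times_B\hat E$, so $c$ vanishes on $E_b$. Conversely, suppose that $h\in F^2$ and that $c$ vanishes on the fibres. Then $c$ comes from $B$, so the Dixmier--Douady class of $-\ft$ also lies in $F^2$. We may take $N=1$ in the construction, which gives a kernel $\cP$ of rank one. The relative flux of two line bundles is integral. By Lemma \ref{lem:realize}, every integral flux relative to $\cP$ is attained in rank one.
\end{proof}

\section{Applications and examples}\label{sec:examples}

We first specialize to a single torus, and then show that kernels of higher rank and of odd degree cannot be avoided.

\subsection{Twists on a single torus}

\begin{cor}\label{cor:point}
Let a compact Lie group $P$ act affinely on a $d$-dimensional torus $E$. A Freed--Moore twist on $E$ has a T-dual if and only if its Dixmier--Douady class vanishes in the non-equivariant group $H^3(E;\bZ)$. The T-dual is then unique if and only if $(\tw{\Lambda}^2V^*)^P=0$. Every twist has a T-dual if $d\leq2$, or if $d=3$ and $\det(p|_V)\neq(-1)^{\phi(p)}$ for some $p\in P$.
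\end{cor}

\begin{proof}
The target of \eqref{eq:twolegs} is the finite group $H^1(\pi_0P;\tw{\Lambda}^2\Pi^*)$, while $F^0/F^1$ embeds into the torsion-free group $(\tw{\Lambda}^3\Pi^*)^P$. So condition (c) of Theorem \ref{thm:exist} is equivalent to $h\in F^1$. In the cases listed last, $(\tw{\Lambda}^3\Pi^*)^P=0$. Uniqueness follows from Theorem \ref{thm:exist} (2).
\end{proof}

This covers all the twists on the two-dimensional torus classified by Gomi \cite{Gom1}, including those not represented by group cocycles of the point group. For finite $P$, twists coming from cocycles of $G$ can also be treated by the methods of \cite{GKT}, either by enlarging the point group or by using a noncommutative torus. In Corollary \ref{cor:point} the dual is an ordinary torus with an action of the same group.

\subsection{Kernels of higher rank}
In the following examples $P$ is trivial.

\begin{exmp}\label{ex:ranks}
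Let $N\geq2$, and let $A\in\mathrm{SL}_3(\bZ)$ be the companion matrix of $t^3+Nt-1$. Let $E\to S^1$ be the $3$-torus bundle with monodromy $A$. Since $\Lambda^2\Pi^*\cong\Pi$, we have
\[
F^2=0,\qquad F^1\cong\coker(A-1)\cong\bZ/N,\qquad\Omega_\bQ=0.
\]
Let $h$ generate $F^1$, and let $c=0$. This pair has no T-dual whose kernel is a line bundle. By Theorem \ref{thm:exist} it has exactly one T-dual in the sense of this paper.

The kernel has rank $N$. To see this, note that all the data in Subsection \ref{sec:construct} can be taken even, with $\theta_L^N=1$. The radical of such an alternating bicharacter on $\bZ^3$ has index dividing $N^2$, so $r$ divides $N$. Lemma \ref{lem:nec} gives $rh=0$, so $N$ divides $r$.
\end{exmp}

\begin{exmp}
Let $B$ be a point, and let $E=S^1$ carry the M\"obius grading $c\neq0$. The algebra $A_u$ is generated by one odd unitary, so $Z=2\Pi$, $r=2$ and $\epsilon=1$. Going once around $\hat E$ changes the sign of the generator, and the intertwiner of the two modules is odd. The unique T-dual is therefore again a circle with the M\"obius grading.

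The twisted K-theory of this circle is $\bZ/2$, concentrated in one parity. So the duality cannot shift the parity. The odd degree of the kernel compensates for the odd dimension of the fibre.
\end{exmp}

\appendix
\section{Cohomology of the crystallographic groupoid}\label{sec:app}

For a topological groupoid over $P$, let $\cZ$, $\cR$ and $\cT$ be the sheaves on its nerve of continuous functions with values in $\tw{\bZ}$, $\tw{\bR}$ and $\tw{\bT}$. All our nerves are paracompact in each degree. We use the following facts, for which see \cite{Tu}.
\begin{itemize}
\item Sheaf cohomology is unchanged when a groupoid and a sheaf on its nerve are pulled back to an open cover of the objects. By passing to a common cover, the same holds for a surjective local homeomorphism.
\item After passing to an open cover, classes in $H^1(\,\cdot\,;\bZ_2)$ are represented by homomorphisms, and classes in $H^2(\,\cdot\,;\cT)$ by ungraded extensions. The connecting map $\partial$ of $0\to\cZ\to\cR\to\cT\to0$ gives the Dixmier--Douady class.
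\item The cohomology of the sheaf of continuous sections of an equivariant real vector bundle is computed by continuous cochains. For an action of the compact group $P$, it vanishes in positive degrees by Haar averaging.
\end{itemize}
For an action groupoid and a local system, sheaf cohomology is Borel equivariant cohomology.

\begin{lem}\label{lem:coh}
The following hold.
\begin{enumerate}
\item The map $q^*$ identifies $H^k(\cG;\cZ)$ with $H^k_P(E;\tw{\bZ})$, and likewise for $\bZ_2$ coefficients.
\item Restriction to the groups $\Pi_u$ identifies $H^k(\cG;\cR)$ with the space of invariant continuous sections of $\tw{\Lambda}^kV^*$.
\item Every element of $F^2$ is of the form $\partial\tau'$, where $\tau'\in H^2(\cG;\cT)$ vanishes on each $\Pi_u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi\colon E_\bullet\to B_\bullet$ be the map of nerves of the action groupoids, and let $\cS$ be one of the sheaves considered. In each degree, $\cG_\bullet\to B_\bullet$ is a local homeomorphism and $q$ is a vector bundle projection. Hence
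\[
H^k(\cG;\cS)\cong H^k(\cG\ltimes V|_U;q^{-1}\cS)\cong H^k(E_\bullet;\pi^{-1}\cS)\cong H^k(B_\bullet;K_\cS),
\]
where $K_\cS=R\pi_*\pi^{-1}\cS$. Under these isomorphisms, restriction to $\Pi_u$ corresponds to restriction to a fibre of $E$. This proves (1).

By proper base change, the cohomology sheaves of $K_\cS$ are $\Lambda^k\Pi^*\otimes\cS$. For $\cS=\cR$ they are the sheaves of continuous sections of $\tw{\Lambda}^kV^*$, which are acyclic. This proves (2), and also shows that the truncation $K_\cR^{\leq1}$ satisfies $H^3(B_\bullet;K_\cR^{\leq1})=0$.

The map $\Pi^*\otimes\cR\to\Pi^*\otimes\cT$ is onto. Therefore the truncations form an exact triangle
\[
K_\cZ^{\leq1}\to K_\cR^{\leq1}\to K_\cT^{\leq1},
\]
which maps to the untruncated one. So $H^2(B_\bullet;K_\cT^{\leq1})\to H^3(B_\bullet;K_\cZ^{\leq1})$ is onto. The image of the target in $H^3_P(E;\tw{\bZ})$ is $F^2$, and the classes coming from the source vanish on the fibres. This proves (3).
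\end{proof}

\end{document}
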